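\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{model}[thm]{Model}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sk}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE A second moment proof of transience for\\[1mm]
long-range vertex-reinforced jump processes}\\[3mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We give a short, self-contained proof of the theorem of Disertori, Merkl, and
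Rolles that the vertex-reinforced jump process on $\Z^d$ with slowly decaying
weights is transient, with a uniform bound on the expected number of visits.
An elementary identity expresses a negative second moment of the random
environment through an effective resistance, and Thomson's principle bounds
this resistance by moments of the same kind. The resulting inequality closes.
No monotonicity theorem, hierarchical model, or supersymmetry is needed.
For $d\ge3$, the same identity gives transience whenever all nearest-neighbor
weights are at least $0.76$.
\end{abstract}

\section{Introduction and results}

Let $W_{ij}=W_{ji}\ge0$, $i,j\in\Z^d$, be weights with $W_{ii}=0$. We always
assume that $W_{ij}>0$ for nearest neighbors and that
$W_i:=\sum_jW_{ij}<\infty$ for every $i$. The vertex-reinforced jump process
(VRJP) $Y$ starts at $0$ and, given its past, moves from $i$ to $j$ at rate
\begin{align}
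W_{ij}L_j(t),\qquad\text{where}\quad L_j(t)=1+\int_0^t1_{\{Y_s=j\}}\,ds.
\end{align}
We write $X_0,X_1,\ldots$ for its successive positions,
$\cN_x=\#\{n\ge0:X_n=x\}$ for the number of visits to $x$, and $P$, $E$ for
the law of the process and the corresponding expectation.

The study of this process, proposed by Werner, began with Davis and Volkov
\cite{DV}. Sabot and Tarr\`es \cite{ST} represented it as a random walk in an
environment given by the $H^{2|2}$ sigma model. Using the multiscale estimates
of Disertori, Spencer, and Zirnbauer \cite{DSZ}, they obtained transience for
large nearest-neighbor weights in $d\ge3$. Sabot, Tarr\`es, and Zeng
\cite{STZ,SZ} described the environment by a random Schr\"odinger operator,
and Poudevigne \cite{P} proved that it is monotone in the weights in the
convex order. Transience for long-range weights is due to Disertori, Merkl,
and Rolles \cite{DMR}. The purpose of this note is to simplify their proof.

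We use the environment in the form of \cite{STZ,SZ}. For a finite set
$\Lambda\subset\Z^d$, define the pinning $h_i=\sum_{j\notin\Lambda}W_{ij}$,
$i\in\Lambda$. Let $\cH_W$ be the set of positive definite matrices
$H\in\R^{\Lambda\times\Lambda}$ with $H_{ij}=-W_{ij}$ for $i\ne j$, equipped
with Lebesgue measure $dH=\prod_{i\in\Lambda}dH_{ii}$. By
Lemma~\ref{le:integral} below,
\begin{align}\label{eq:p}
p(H)=\frac{\exp\left(\sk{\one,h}-\frac12\sk{\one,H\one}
-\frac12\sk{h,H^{-1}h}\right)}{\sqrt{\det(2\pi H)}}
\end{align}
is a probability density on $\cH_W$, where $\one=(1,\ldots,1)$. We denote its
expectation by $\E_W$ and set
\begin{align}
G=H^{-1},\qquad \psi=Gh\text{ on }\Lambda,\qquad
\psi=1\text{ on }\Z^d\setminus\Lambda.
\end{align}
The field $\psi$ is the one called $e^u$ in \cite{ST,DMR}. Sums over
$\{i,j\}$ run over unordered pairs in $\Z^d$.

\subsection{Results for long-range weights in every dimension}

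\begin{model}[Long-range weights]\label{model:long}
Let $d\ge1$, $\overline W>0$, and $\alpha>1$. For $i\ne j$, put
$W_{ij}=w(\|i-j\|_\infty)$, where $w:[1,\infty)\to(0,\infty)$ is
non-increasing and
\begin{align}\label{eq:w}
W_0=\sum_{i\ne0}w(\|i\|_\infty)<\infty,\qquad
w(r)\ge\overline W\,\frac{(\log_2r)^\alpha}{r^{2d}}\quad(r\ge1).
\end{align}
\end{model}

The following is \cite[Theorem~1.2]{DMR}, with the explicit constant
\begin{align}
C=\exp\Big(\frac{3\cdot2^{d+2}}{\overline W}\sum_{k=1}^\infty k^{-\alpha}\Big).
\end{align}

\begin{theorem}[Transience, long-range case]\label{thm:main}
In Model~\ref{model:long}, one has $E[\cN_x]\le W_0C$ for all $x\in\Z^d$.
In particular, almost surely every vertex is visited finitely many times.
\end{theorem}

It rests on a single moment bound.

\begin{theorem}[Environment, long-range case]\label{thm:env}
In Model~\ref{model:long}, let $\Lambda$ be a cube with $2^N$ points per side.
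Then $\E_W[\psi_x^{-2}]\le C$ for all $x\in\Lambda$.
\end{theorem}

\paragraph*{Strategy of proof}
Let $A$ be the average of $\psi$ over a block of vertices. Let $R$ be the
effective resistance from that block to the complement of $\Lambda$ for the
conductances $W_{ij}\psi_i\psi_j$, with the current injected proportionally
to $\psi$. Lemma~\ref{le:identity} shows that $\E_W[A^{-2}]$ equals the mean
of $1+3R$, taken in environments with \emph{larger} weights. A flow through
dyadic shells bounds $R$ by $\sum_l(C_lA_lA_{l+1})^{-1}$, where $A_l$ is the
average of $\psi$ over the $l$-th shell and $\sum_lC_l^{-1}<\infty$. This
bound survives any increase of the weights. Hence the negative second moments
of the shell averages satisfy a discrete Gronwall inequality.

\paragraph*{Discussion}
The proof in \cite{DMR} starts from the mixing measure of \cite{ST}. It
compares the box with a hierarchical model by Poudevigne's theorem, reduces
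that model to an effective one by the results of \cite{DMR22}, and applies
Poudevigne's theorem again to pass to a tree. A separate criterion for random
conductances then yields transience. Here these steps are replaced by the two
lemmas and the Gronwall argument of Section~\ref{sec:long}. No result on
reinforced processes is quoted in our proofs.

Several ingredients are borrowed. Section~\ref{sec:env} contains known
material, reproved for completeness: Lemma~\ref{le:integral} is from
\cite{STZ,SZ,LW}, and Lemma~\ref{le:paths} is a form of the mixture
representation of \cite{ST,STZ}; see \cite{BLPS} for the view of $\psi$ as a
sum over paths. Thomson's principle was applied to this environment in
\cite{ST,DMR}, and effective resistances already occur in the Ward identities
of \cite{DSZ}. Our flow is B\"aumler's flow between dyadic shells \cite{B},
also used in \cite{DMR}, reweighted by $\psi$. Varying the weights is central
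to \cite{P} and, for a different purpose, to \cite{WZ}. What we believe to be
new is Lemma~\ref{le:identity} for block averages, and the observation that
this identity and Thomson's principle form a closed system of inequalities.

\subsection{Results for large nearest-neighbor weights in dimension $d\ge3$}

The method also proves the second transience result of \cite{DMR}, without the
estimates of \cite{DSZ}.

\begin{model}[High dimension]\label{model:high}
Let $d\ge3$ and $\overline W>0$. Assume $\sup_iW_i<\infty$, and
$W_{ij}\ge\overline W$ whenever $i$ and $j$ are nearest neighbors.
\end{model}

Let $\cR_d$ be the effective resistance from a vertex to infinity in the
nearest-neighbor lattice $\Z^d$ with unit conductances. One has
$\cR_d\le\cR_3=0.2527\ldots$, the numerical value being Watson's \cite{Wa}.

\begin{theorem}[Transience, high dimension]\label{thm:high}
In Model~\ref{model:high}, suppose that $\overline W>3\cR_d$, which holds if
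$\overline W\ge0.76$. Then
$E[\cN_x]\le(1-3\cR_d/\overline W)^{-1}\sup_iW_i$ for all $x\in\Z^d$.
\end{theorem}

For comparison, the threshold given in \cite[Theorem~1.6]{DMR} is at least
$10^8$.

\begin{theorem}[Environment, high dimension]\label{thm:env-high}
Under the hypotheses of Theorem~\ref{thm:high}, one has
$\E_W[\psi_x^{-2}]\le(1-3\cR_d/\overline W)^{-1}$ for every finite $\Lambda$
and every $x\in\Lambda$.
\end{theorem}

\paragraph*{How this paper is organized}
Section~\ref{sec:main} reduces transience to the bounds on $\E_W[\psi_x^{-2}]$.
Section~\ref{sec:long} proves the identity and Theorem~\ref{thm:env}.
Section~\ref{sec:high} proves Theorem~\ref{thm:env-high} and is not needed for
the long-range result.

\section{Proof of the main results}\label{sec:main}

\subsection{The environment and the VRJP}\label{sec:env}

For $H\in\cH_W$ and a path $\gamma=(i_0,\ldots,i_n)$ with
$i_0,\ldots,i_{n-1}\in\Lambda$, put
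\[
q(\gamma)=\prod_{k=0}^{n-1}\frac{W_{i_ki_{k+1}}}{H_{i_ki_k}}.
\]
We call $\gamma$ an \emph{exit path} if $i_n\notin\Lambda$. The symmetric
matrix $(W_{ij}/\sqrt{H_{ii}H_{jj}})_{i,j\in\Lambda}$ has non-negative entries
and all its eigenvalues are less than $1$. So its spectral radius is less
than $1$, and the Neumann series gives
\begin{align}\label{eq:expansion}
G_{ij}H_{jj}=\sum_{\gamma:\,i\to j\text{ in }\Lambda}q(\gamma),\qquad
\psi_i=\sum_{\gamma\text{ exit path from }i}q(\gamma).
\end{align}
In particular, $G_{ij}\ge0$ and $\psi_i>0$. The equation $H\psi=h$ reads
\begin{align}\label{eq:harmonic}
H_{ii}\psi_i=\sum_{j\in\Z^d}W_{ij}\psi_j,\qquad i\in\Lambda.
\end{align}

\begin{lemma}[\cite{STZ,SZ,LW}]\label{le:integral}
For all $L\in(0,\infty)^\Lambda$ and $\eta\in[0,\infty)^\Lambda$,
\begin{align}\label{eq:integral}
\int_{\cH_W}e^{-\frac12\sk{L,HL}-\frac12\sk{\eta,H^{-1}\eta}}
\frac{dH}{\sqrt{\det(2\pi H)}}=e^{-\sk{L,\eta}}\prod_{i\in\Lambda}L_i^{-1}.
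\end{align}
Thus $p$ is a probability density. Under $p$, for each $i\in\Lambda$ there is
a positive random variable $b\ge h_i$ such that $G_{ii}=\psi_i/b$ and, given
$b$, the law of $\psi_i$ is inverse Gaussian with mean $1$ and shape $b$.
\end{lemma}

\begin{proof}
We use induction on $|\Lambda|$, the empty set being trivial. Fix
$i\in\Lambda$. Let $K,L',\eta'$ be the restrictions of $H,L,\eta$ to
$\Lambda\setminus\{i\}$, let $v=(W_{ij})_{j\in\Lambda\setminus\{i\}}$, and set
\[
a=H_{ii}-\sk{v,K^{-1}v},\qquad b=\eta_i+\sk{v,K^{-1}\eta'}\ge\eta_i.
\]
The matrix $H$ is positive definite if and only if $K$ is and $a>0$. The Schur
complement formulas give
\begin{gather*}
\det H=a\det K,\qquad (H^{-1})_{ii}=1/a,\qquad (H^{-1}\eta)_i=b/a,\\
\sk{\eta,H^{-1}\eta}=\sk{\eta',K^{-1}\eta'}+b^2/a,\\
\sk{L,HL}=\sk{L',KL'}-2L_i\sk{v,L'}+L_i^2\big(a+\sk{v,K^{-1}v}\big).
\end{gather*}
For fixed $K$, integrate over $a$ using
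$\int_0^\infty e^{-L_i^2a/2-b^2/(2a)}(2\pi a)^{-1/2}\,da=e^{-L_ib}/L_i$.
What remains is $L_i^{-1}e^{L_i\sk{v,L'}-L_i\eta_i}$ times the integral
\eqref{eq:integral} for $\Lambda\setminus\{i\}$ with the vectors $L'$ and
$\eta'+L_iv$. This proves \eqref{eq:integral}.

Now take $L=\one$ and $\eta=h$. Then $b=a\psi_i>0$, and given $K$, the density
of $a$ is proportional to $a^{-1/2}e^{-a/2-b^2/(2a)}$. Hence the conditional
density of $\psi_i=b/a$ is proportional to $y^{-3/2}e^{-b(y+1/y)/2}$, as
claimed.
\end{proof}

The moments of order $1,2,3,-2$ of this inverse Gaussian law are $1$,
$1+b^{-1}$, and twice the value $1+3b^{-1}+3b^{-2}$. Since also
$G_{ii}^{3/2}\le\frac12(\psi_i^2b^{-1}+\psi_ib^{-2})$, we obtain
\begin{align}\label{eq:moments}
\E_W[\psi_i]=1,\qquad
\E_W[G_{ii}^{3/2}]\le\E_W[\psi_i^3]=\E_W[\psi_i^{-2}]
=\E_W[1+3b^{-1}+3b^{-2}].
\end{align}
Moreover, \eqref{eq:integral} with $\eta=h$ gives the Laplace transform of the
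diagonal of $H$. For $L\in(0,\infty)^\Lambda$, extended by $1$ outside
$\Lambda$,
\begin{align}\label{eq:laplace}
\E_W\Big[e^{-\frac12\sum_{i\in\Lambda}H_{ii}(L_i^2-1)}\Big]
=e^{-\sum_{\{i,j\}}W_{ij}(L_iL_j-1)}\prod_{i\in\Lambda}L_i^{-1}.
\end{align}

\begin{lemma}[Path probabilities]\label{le:paths}
Let $0\in\Lambda$. For every exit path $\gamma=(i_0,\ldots,i_n)$ from $0$,
one has $P((X_0,\ldots,X_n)=\gamma)=\E_W[q(\gamma)]$.
\end{lemma}

\begin{proof}
Suppose that the VRJP follows $\gamma$ with holding times
$t_0,\ldots,t_{n-1}$. Let $\ell_k$ be the value of $L_{i_k}(\cdot)$ on arrival
at step $k$, so that $\ell_0=\ell_n=1$. Let $L_i$ be the value of $L_i(\cdot)$
at the $n$-th jump. The jump from $i_k$ to $i_{k+1}$ has rate
$W_{i_ki_{k+1}}\ell_{k+1}$, and the total jump rate at time $t$ is the
derivative of $\sum_{\{i,j\}}W_{ij}(L_i(t)L_j(t)-1)$. Therefore
\[
P((X_0,\ldots,X_n)=\gamma)=\int_{(0,\infty)^n}
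e^{-\sum_{\{i,j\}}W_{ij}(L_iL_j-1)}\prod_{k=0}^{n-1}W_{i_ki_{k+1}}\ell_k\,dt_k.
\]
Substitute $s_k=\frac12((\ell_k+t_k)^2-\ell_k^2)$. This is a triangular
bijection of $(0,\infty)^n$ with Jacobian $\prod_k(\ell_k+t_k)$. Telescoping
over the visits to each vertex gives
$\prod_k\ell_k/(\ell_k+t_k)=\prod_iL_i^{-1}$ and
$\sum_{k:i_k=i}s_k=\frac12(L_i^2-1)$. By \eqref{eq:laplace}, the probability
equals
\[
\int_{(0,\infty)^n}\E_W\Big[e^{-\sum_ks_kH_{i_ki_k}}\Big]
\prod_{k=0}^{n-1}W_{i_ki_{k+1}}\,ds_k,
\]
which is $\E_W[q(\gamma)]$.
\end{proof}

\subsection{Transience from the moment bounds}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:high}]
Take $\Lambda=\{-2^{N-1},\ldots,2^{N-1}-1\}^d$ with $N\ge1$ so large that
$x\in\Lambda$. Let $\cN_x^\Lambda$ count the visits to $x$ before $X$ leaves
$\Lambda$. By Lemma~\ref{le:paths} and \eqref{eq:expansion}, the probabilities
of the exit paths from $0$ add up to $\E_W[\psi_0]=1$. Cutting each exit path
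at each of its visits to $x$, and using \eqref{eq:expansion} and
\eqref{eq:harmonic}, we find
\[
E[\cN_x^\Lambda]=\E_W[G_{0x}H_{xx}\psi_x]=\sum_jW_{xj}\E_W[G_{0x}\psi_j].
\]
Since $G$ is positive definite,
\[
G_{0x}\psi_j\le G_{00}^{1/2}G_{xx}^{1/2}\psi_j
\le\tfrac13\big(G_{00}^{3/2}+G_{xx}^{3/2}+\psi_j^3\big).
\]
Thus \eqref{eq:moments} yields
\begin{align}
E[\cN_x^\Lambda]\le W_x\max_{i\in\Lambda}\E_W[\psi_i^{-2}];
\end{align}
the terms with $j\notin\Lambda$ are covered because the maximum is at least
$1$. Apply Theorem~\ref{thm:env} or Theorem~\ref{thm:env-high} and let
$N\to\infty$. As $\cN_x^\Lambda\uparrow\cN_x$, monotone convergence completes
the proof.
\end{proof}

\section{Bounding the environment for long-range weights}\label{sec:long}

\subsection{A second moment identity}

For a probability vector $\mu$ on $\Lambda$, define
\begin{align}
A_\mu=\sk{\mu,\psi},\qquad R_\mu=\frac{\sk{\mu,G\mu}}{A_\mu^2}.
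\end{align}
For $t\ge0$, let $W^t$ be obtained from $W$ by adding $t\mu_i\mu_j$ to
$W_{ij}$ for all distinct $i,j\in\Lambda$. This leaves $h$ unchanged. Hence
$p$, $A_\mu$, and $R_\mu$ are the same functions of $H$ for all $t$, and only
the domain $\cH_{W^t}$ varies.

\begin{lemma}[Second moment identity]\label{le:identity}
\begin{align}\label{eq:identity}
\E_W[A_\mu^{-2}]=\int_0^\infty\tfrac12e^{-t/2}\,\E_{W^t}[1+3R_\mu]\,dt.
\end{align}
\end{lemma}

\begin{proof}
Fix $H\in\cH_W$ and abbreviate $A=A_\mu(H)$, $T=\sk{\mu,G\mu}$, and $s=1-tT$.
The matrix $H_t=H-t\mu\mu^\top$ is positive definite exactly when $t<1/T$.
In that range, $\det H_t=s\det H$ and $H_t^{-1}=G+\frac ts\,G\mu\mu^\top G$.
Consequently,
\begin{gather*}
A_\mu(H_t)=A/s,\qquad R_\mu(H_t)=sT/A^2,\\
\sk{h,H_t^{-1}h}=\sk{h,Gh}+tA^2/s,\qquad
\sk{\one,H_t\one}=\sk{\one,H\one}-t.
\end{gather*}
Inserting this in \eqref{eq:p} gives
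\[
F(t):=e^{-t/2}p(H_t)A_\mu(H_t)^{-2}=p(H)A^{-2}\,s^{3/2}e^{-tA^2/(2s)}.
\]
So $F(t)\to0$ as $t\uparrow1/T$, and
\[
-F'(t)=F(t)\Big(\frac{A^2}{2s^2}+\frac{3T}{2s}\Big)
=\tfrac12e^{-t/2}p(H_t)\big(1+3R_\mu(H_t)\big).
\]
It follows that
\[
p(H)A^{-2}=F(0)=\int_0^{1/T}\tfrac12e^{-t/2}p(H_t)\big(1+3R_\mu(H_t)\big)\,dt.
\]
Integrate over $H\in\cH_W$ and exchange the integrals; the integrand is
non-negative. For fixed $t$, the map $H\mapsto H_t$ is a translation that
takes $\{H\in\cH_W:tT<1\}$ onto $\cH_{W^t}$. This proves \eqref{eq:identity}.
\end{proof}

The quantity $R_\mu$ is a resistance. By a \emph{flow} we mean an
antisymmetric function $\theta$ on $\Z^d\times\Z^d$ with finitely many
non-zero entries in each row, and with $\theta_{ij}=0$ whenever $W_{ij}=0$.

\begin{lemma}[Thomson's principle]\label{le:thomson}
Let $H\in\cH_W$, and let $\theta$ be a flow with
$\sum_j\theta_{ij}=\mu_i\psi_i/A_\mu$ for all $i\in\Lambda$. Then
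\begin{align}
R_\mu\le\sum_{\{i,j\}:\,W_{ij}>0}\frac{\theta_{ij}^2}{W_{ij}\psi_i\psi_j}.
\end{align}
\end{lemma}

\begin{proof}
Set $f_i=(G\mu)_i/\psi_i$ on $\Lambda$ and $f_i=0$ elsewhere, and let
$T=\sk{\mu,G\mu}$. By \eqref{eq:harmonic} and the assumption on $\theta$,
respectively,
\[
T=\sk{G\mu,HG\mu}=\sum_{\{i,j\}}W_{ij}\psi_i\psi_j(f_i-f_j)^2,\qquad
\frac T{A_\mu}=\sum_{\{i,j\}}\theta_{ij}(f_i-f_j).
\]
Apply the Cauchy--Schwarz inequality to the last sum and divide by $T$.
\end{proof}

\subsection{Dyadic shells}

\begin{proof}[Proof of Theorem~\ref{thm:env}]
Choose nested cubes
$\{x\}=Q_0\subset Q_1\subset\dots\subset Q_N=\Lambda\subset Q_{N+1}$, where
$Q_k$ has $2^k$ points per side. The shells $B_0=\{x\}$ and
$B_k=Q_k\setminus Q_{k-1}$ satisfy $|B_k|\ge2^{dk-1}$. For $i\in B_k$ and
$j\in B_{k+1}$, one has $W_{ij}\ge w(2^{k+1})$. By \eqref{eq:w},
\begin{align}\label{eq:Ck}
C_k:=|B_k||B_{k+1}|\,w(2^{k+1})\ge2^{-d-2}\,\overline W(k+1)^\alpha,
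\qquad0\le k\le N.
\end{align}
Let $A_k$ be the average of $\psi$ over $B_k$, so that $A_0=\psi_x$ and
$A_{N+1}=1$. Let $\cW$ be the set of all weights $W'\ge W$ that differ from
$W$ only on pairs inside $\Lambda$, and define
\[
M_k=\sup_{W'\in\cW}\E_{W'}[A_k^{-2}].
\]
These numbers are finite. Indeed, all $W'\in\cW$ have the same strictly
positive pinning $h$, so Jensen's inequality and \eqref{eq:moments} with
$b\ge h_i$ give $M_k\le\max_{i\in\Lambda}(1+3h_i^{-1}+3h_i^{-2})$.

Fix $k\le N$ and let $\mu$ be uniform on $B_k$. For $W'\in\cW$ and
$H\in\cH_{W'}$, consider the flow
\[
\theta_{ij}=-\theta_{ji}=\frac{\psi_i}{|B_l|A_l}\cdot
\frac{\psi_j}{|B_{l+1}|A_{l+1}}
\qquad(i\in B_l,\ j\in B_{l+1},\ k\le l\le N),
\]
with all other entries zero. Each of the two factors is a probability vector
on its shell. Hence the net outflow at $i\in\Lambda$ is $\mu_i\psi_i/A_\mu$,
and the $\theta_{ij}$ with $i\in B_l$, $j\in B_{l+1}$ add up to $1$. For these
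pairs, $\theta_{ij}/(W'_{ij}\psi_i\psi_j)\le(C_lA_lA_{l+1})^{-1}$.
Lemma~\ref{le:thomson} therefore gives
\[
R_\mu\le\sum_{l=k}^N\frac1{C_lA_lA_{l+1}}.
\]
The class $\cW$ is stable under $W'\mapsto(W')^t$. So Lemma~\ref{le:identity}
and the Cauchy--Schwarz inequality imply
\begin{align}\label{eq:closed}
M_k\le S_k:=1+3\sum_{l=k}^N\frac{\sqrt{M_lM_{l+1}}}{C_l}.
\end{align}
This also holds for $k=N+1$, where both sides equal $1$. Since
$\log y\le y^{1/2}-y^{-1/2}$ for $y\ge1$, we obtain
\[
\log\frac{S_k}{S_{k+1}}\le\frac{S_k-S_{k+1}}{\sqrt{S_kS_{k+1}}}
=\frac3{C_k}\sqrt{\frac{M_kM_{k+1}}{S_kS_{k+1}}}\le\frac3{C_k}.
\]
Summing over $0\le k\le N$ and using \eqref{eq:Ck}, we conclude that
$\E_W[\psi_x^{-2}]\le S_0\le\exp(3\sum_kC_k^{-1})\le C$.
\end{proof}

\paragraph*{Discussion}
Higher moments are not needed for transience, but the same argument bounds
them. For $m\ge2$, replace $A_\mu^{-2}$ by $A_\mu^{-m}$ in the definition of
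$F$. Then $s^{3/2}$ becomes $s^{m-1/2}$, and $1+3R_\mu$ in
\eqref{eq:identity} becomes $A_\mu^{2-m}(1+(2m-1)R_\mu)$. Let $M_k$ now be the
supremum over $\cW$ of the $L^{m/2}$ norm of $A_k^{-2}$. It is finite because
the inverse Gaussian moments are bounded for $b\ge h_i$. H\"older's inequality
gives \eqref{eq:closed} with $2m-1$ in place of $3$. Together with the
symmetry $y\mapsto1/y$ of the inverse Gaussian density, this yields
\[
\E_W[\psi_x^{m+1}]=\E_W[\psi_x^{-m}]
\le\exp\Big(\frac{m(2m-1)}2\sum_kC_k^{-1}\Big),
\]
which recovers the uniform moment bounds of \cite[Theorem~1.4]{DMR}.

\section{Bounding the environment in high dimension}\label{sec:high}

\begin{proof}[Proof of Theorem~\ref{thm:env-high}]
Let $M=\max_{i\in\Lambda}\E_W[\psi_i^{-2}]\ge1$. This is finite: one has
$\psi_i\ge q(\gamma)$ for a fixed nearest-neighbor exit path $\gamma$, and
every $H_{jj}$ has an exponential moment by \eqref{eq:laplace} with $L_j<1$.

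Fix $x\in\Lambda$ and take $\mu=\delta_x$, so that $W^t=W$ for all $t$. Let
$\theta$ be the unit current flow from $x$ to infinity in the nearest-neighbor
lattice with unit conductances. Its energy $\sum_{\{i,j\}}\theta_{ij}^2$
equals $\cR_d$; see \cite[Chapter~2]{LP}. Lemmas~\ref{le:identity} and
\ref{le:thomson} and the Cauchy--Schwarz inequality give
\[
\E_W[\psi_x^{-2}]=1+3\E_W[R_\mu]
\le1+\frac3{\overline W}\sum_{\{i,j\}}\theta_{ij}^2\,
\E_W[\psi_i^{-1}\psi_j^{-1}]\le1+\frac{3\cR_d}{\overline W}M.
\]
Maximizing over $x$ yields $M\le(1-3\cR_d/\overline W)^{-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J.~B\"aumler.
Recurrence and transience of symmetric random walks with long-range jumps.
\emph{Electron. J. Probab.} 28, 2023.

\bibitem{BLPS} Q.~Berger, A.~Legrand, R.~Poudevigne, and C.~Sabot.
A random polymer approach to the weak disorder phase of the vertex reinforced
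jump process. arXiv:2503.10209, 2025.

\bibitem{DV} B.~Davis and S.~Volkov.
Continuous time vertex-reinforced jump processes.
\emph{Probab. Theory Related Fields} 123:281--300, 2002.

\bibitem{DMR22} M.~Disertori, F.~Merkl, and S.W.W.~Rolles.
The non-linear supersymmetric hyperbolic sigma model on a complete graph with
hierarchical interactions. arXiv:2111.08293, 2021.

\bibitem{DMR} M.~Disertori, F.~Merkl, and S.W.W.~Rolles.
Transience of vertex-reinforced jump processes with long-range jumps.
\emph{Ann. Probab.} 53(4):1491--1509, 2025.
Numbering as in arXiv:2305.07359.

\bibitem{DSZ} M.~Disertori, T.~Spencer, and M.R.~Zirnbauer.
Quasi-diffusion in a 3D supersymmetric hyperbolic sigma model.
\emph{Comm. Math. Phys.} 300(2):435--486, 2010.

\bibitem{LW} G.~Letac and J.~Weso{\l}owski.
Multivariate reciprocal inverse Gaussian distributions from the
Sabot--Tarr\`es--Zeng integral. \emph{J. Multivariate Anal.} 175, 2020.

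\bibitem{LP} R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{P} R.~Poudevigne-Auboiron.
Monotonicity and phase transition for the VRJP and the ERRW.
\emph{J. Eur. Math. Soc.} 26(3):789--816, 2024.

\bibitem{ST} C.~Sabot and P.~Tarr\`es.
Edge-reinforced random walk, vertex-reinforced jump process and the
supersymmetric hyperbolic sigma model.
\emph{J. Eur. Math. Soc.} 17(9):2353--2378, 2015.

\bibitem{STZ} C.~Sabot, P.~Tarr\`es, and X.~Zeng.
The vertex reinforced jump process and a random Schr\"odinger operator on
finite graphs. \emph{Ann. Probab.} 45:3967--3986, 2017.

\bibitem{SZ} C.~Sabot and X.~Zeng.
A random Schr\"odinger operator associated with the vertex reinforced jump
process on infinite graphs. \emph{J. Amer. Math. Soc.} 32:311--349, 2019.

\bibitem{WZ} J.~Wang and X.~Zeng.
Exponential decay of fractional moments in the $H^{2|2}$ model on $\Z^2$.
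arXiv:2610.10982, 2026.

\bibitem{Wa} G.N.~Watson.
Three triple integrals. \emph{Quart. J. Math.} 10:266--276, 1939.

\end{thebibliography}

\end{document}
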